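# Short proofs for geodesics and flows in a Poissonian city

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall [*Ann. Appl. Probab.* **21** (2011) 801–842] found the asymptotic mean and variance of the excess length of a near-geodesic in a Poisson line network, using coupled subordinators, perpetuities and self-similar Markov processes. We give a short proof with the same error terms, based on one change of variables and one stopped martingale. The proof corrects the variance constant from $20/27$ to $56/27$. Two further short arguments improve the lower bound on the excess of true network geodesics and recover the limit theorem for traffic at the center of the city.

## 1. Introduction

A traveler confined to the lines of a Poisson line process can cover a distance $n$ at an extra cost of order only $\log n$. Aldous and Kendall (2008) proved this by following the boundary of a convex cell containing source and destination. Kendall (2011), cited below as [K], studied these *near-geodesics* and the traffic they carry.

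The most demanding result of [K], and our main subject, is its Theorem 3. It concerns the excess $\sigma(n)$ that a near-geodesic accumulates while advancing a distance $n$. We prove that
$$
\mathbb E[\sigma(n)]=\tfrac23\log n+O(1),\qquad 
\operatorname{Var}[\sigma(n)]=\tfrac{56}{27}\log n+O\big(\sqrt{\log n}\big).
$$
The variance constant printed in [K] is $20/27$. That value is incorrect, and Section 2.2 locates the slip. In every other respect the statement is the same.

We take from [K] the growth process, the use of excess as a clock, and the plan of stopping a martingale related to the logarithm of the heading. In [K] the heading is trapped between subordinators. The Lamperti transformation and moment formulae of Bertoin and Yor then control an approximate crossing time, and exponential moments of a perpetuity transfer the result to the true one. None of this is needed, because *the heading at the true crossing time has an elementary exact law*.

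Other related work includes the following. Groeneboom (1988) applied jump processes and martingales to random convex hulls. Groeneboom (2012) and Baccelli and Tran (2014) treated such hulls by multiplicative random walks, whose $\mathrm{Beta}(1,2)$ steps reappear here in the limit of small angles. Kendall (2014, Lemma 4.1) computed the law of height and slope at a fixed abscissa for an anisotropic scaling limit of the line process. Our Lemma 2 is the isotropic counterpart of that computation. We know of no other proof of Theorem 3 of [K].

### 1.1. Notation and standard tools

Put $\nu_\theta=(-\sin\theta,\cos\theta)$, and let $\ell(r,\theta)=\{z:z\cdot\nu_\theta=r\}$ be the line with direction $\theta$ at signed distance $r$ from the origin $\mathbf o$. The line process $\Pi$ is Poisson with intensity $\mu=\frac12\,dr\,d\theta$. Here $r\in\mathbb R$ and $\theta$ ranges over an interval of length $\pi$; equivalently, $r>0$ and $\theta$ ranges over the circle. All implied constants are absolute, and $\|\cdot\|_2$ is the $L^2$ norm.

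We use two textbook facts.

1. *Mecke's formula* (Last and Penrose, 2017, Chapter 4). For $F\ge0$, the mean of the sum of $F(\ell_1,\dots,\ell_k;\Pi)$ over $k$-tuples of distinct lines of $\Pi$ is $\int\mathbb E[F(\ell_1,\dots,\ell_k;\Pi\cup\{\ell_1,\dots,\ell_k\})]\,d\mu^k$.
2. *Compensation of jumps* (Brémaud, 1981). Let $\xi$ be a pure-jump process started at $0$, whose jump intensity has bounded total mass and bounded first and second moments $b_t$ and $c_t$. Then $M_t=\xi_t-\int_0^t b_u\,du$ and $M_t^2-\int_0^tc_u\,du$ are martingales.

### 1.2. Routes and their excess

A *route* from $p^-$ to $p^+$ is a polygonal path that leaves $p^-$ directly away from $p^+$, reaches $p^+$ from directly beyond it, and uses only lines of $\Pi$ between these two access segments. Delete the lines separating $p^-$ from $p^+$, and let $\mathcal C(p^-,p^+)$ be the resulting cell containing both points. The near-geodesics are the two routes that follow $\partial\mathcal C(p^-,p^+)$.

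The *growth process* is the upper near-geodesic from $\mathbf o$ to a destination at infinity on the positive $x$-axis. Precisely, let $\Pi^+$ consist of the lines of $\Pi$ that meet the negative $x$-axis. These are the lines $\ell(r,\theta)$ with $r>0$ and $0<\theta<\pi$. The intersection of their half-planes $\{z\cdot\nu_\theta\le r\}$ is a convex set $K$ containing the positive $x$-axis. The path runs from $\mathbf o$ along the negative $x$-axis to $\partial K$, and then follows $\partial K$ clockwise.

We parametrize the path by its *excess* $t=s-X$, where $s$ is arc length and $X$ is the abscissa. Its heading $\Theta_t$ starts at $\pi$, is right-continuous, and satisfies
$$
dt=(1-\cos\Theta_t)\,ds,\qquad X_t=\int_0^t\frac{\cos\Theta_u}{1-\cos\Theta_u}\,du .
$$
For $n\ge0$, set $\sigma(n)=\inf\{t>0:X_t\ge n\}$.

### 1.3. Flow through the center

Add the $x$-axis to $\Pi$. Let each unordered pair of points in the disc of radius $n$ about $\mathbf o$ send half of its traffic along each near-geodesic. The flow $T_n$ through $\mathbf o$ is then half the $4$-volume of the set of unordered pairs with $\mathbf o\in\partial\mathcal C(p^-,p^+)$. Up to null sets, this condition says that

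> $(*)$ the two points lie on the same side of the $x$-axis, and no other line separates $\mathbf o$ from both of them.

The limit identified in [K] uses the improper process $\Pi_\infty$ of lines $y=ax+b$, where the points $(a,b)$ form a planar Poisson process $\Xi$ of intensity $\frac12$. The limiting flow $T$ is half the $4$-volume of the set of pairs $p^-\in(-1,0)\times\mathbb R$, $p^+\in(0,1)\times\mathbb R$ that satisfy $(*)$ for $\Pi_\infty$; see also Kendall (2014, Section 2).

### 1.4. Directory of results

Lemmas 1 and 2 lead to the main result, Theorem 3, whose proof occupies Sections 2.1 and 2.2. The other two theorems are independent of it. Theorem 4 raises the constant in the lower bound of [K, Theorem 4] from $0.2725\ldots$ to $1/\pi=0.3183\ldots$. Theorem 5 gives the asymptotic mean, limit law and nondegeneracy of the central flow [K, Theorems 5 and 7, Corollary 9]. We do not revisit the lateral displacement computation or the comparison with grids in [K].

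## 2. Connections in the Poissonian city

### 2.1. The growth process and its crossing angle

The dynamics in the first lemma are those described in [K]. We derive them for completeness.

**Lemma 1.** *The process $\Theta$ jumps at the times of a Poisson process of rate $\frac12$. Its successive values $\theta_0=\pi,\theta_1,\dots$ form a Markov chain, independent of the jump times. From state $\theta$ the chain moves to $R\theta$, where $R$ has density*
$$
f_\theta(\rho)=\frac{\theta\sin((1-\rho)\theta)}{1-\cos\theta},\qquad 0<\rho<1 .
$$
*Moreover, $A=\int_0^\infty\Theta_t^2\,dt$ has finite second moment.*

*Proof.* The path turns whenever it meets a line of $\Pi^+$. While its position $z$ moves with heading $\theta$, we have $d(z\cdot\nu_\phi)=\sin(\theta-\phi)\,ds$. So it moves away from the lines of $\Pi^+$ with direction $\phi>\theta$. For $\phi<\theta$, the quantity $z\cdot\nu_\phi$ has been increasing from $0$ since the start, so the lines of direction $\phi$ now being crossed have not been crossed before. New lines are therefore swept out with intensity
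$$
\tfrac12\sin(\theta-\phi)\,d\phi\,ds=\frac{\sin(\theta-\phi)}{2(1-\cos\theta)}\,d\phi\,dt,\qquad 0<\phi<\theta,
$$
whose total mass is $\frac12\,dt$. By Mecke's formula, the probability that the turns up to time $t$ occur exactly at $dt_1,\dots,dt_k$, with new headings $d\theta_1,\dots,d\theta_k$, is
$$
e^{-t/2}\prod_{j=1}^k\frac{\sin(\theta_{j-1}-\theta_j)}{2(1-\cos\theta_{j-1})}\,d\theta_j\,dt_j .
$$
This is the stated law.

From any state $\theta$ we have $\mathbb P[R>\frac12]=1/(2+2\cos\frac\theta2)\le\frac12$. Hence $\mathbb E[R^4]\le\frac{17}{32}$ and $\mathbb E[\theta_k^4]\le\pi^4(\frac{17}{32})^k$. The holding times have second moment $8$, so Minkowski's inequality gives $\|A\|_2\le\sqrt8\,\pi^2\sum_k(\frac{17}{32})^{k/2}<\infty$. ∎

In particular $\Theta_t\to0$, so every $\sigma(n)$ is a finite stopping time for $\Theta$. To find the heading at that time, we ignore the dynamics and look along a vertical line.

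**Lemma 2.** *For $n\ge0$ we have $\Theta_{\sigma(n)}<\pi/2$ and*
$$
\sin^2\Theta_{\sigma(n)}=U^2\,\frac{D(D+2n)}{(D+n)^2}, \tag{1}
$$
*where $U$ is uniform on $(0,1)$ and $D$ is an independent Exponential variable of rate $\frac12$. Consequently,*
$$
\sup_{n\ge1}\big\|\log\big(n\,\Theta_{\sigma(n)}^2\big)\big\|_2<\infty. \tag{2}
$$

*Proof.* Since $K$ is convex and contains $(n,0)$, at time $\sigma(n)$ the path lies on the line of $\Pi^+$ that meets the ray $\{n\}\times(0,\infty)$ lowest.

The line through $(n,y)$ with direction $\theta\in(0,\pi)$ has $r=y\cos\theta-n\sin\theta$. Thus $r>0$ exactly when $\theta<\pi/2$ and $\sin\theta<y/\sqrt{n^2+y^2}$. Introduce the coordinates
$$
D=\sqrt{n^2+y^2}-n,\qquad U=\frac{\sqrt{n^2+y^2}}{y}\,\sin\theta .
$$
The lines of $\Pi^+$ meeting the ray then form a Poisson process on $\{D>0,\ 0<U<1\}$, with intensity
$$
\tfrac12\,dr\,d\theta=\tfrac12\,dy\,d(\sin\theta)=\tfrac12\,dD\,dU .
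$$
The lowest line is the one with least $D$, which gives (1).

For $n\ge1$, the factor $n(D+2n)/(D+n)^2$ lies between $1/(1+D)$ and $2$. Also $\sin\theta\le\theta\le\frac\pi2\sin\theta$ on $(0,\frac\pi2)$. Therefore
$$
\big|\log\big(n\Theta_{\sigma(n)}^2\big)\big|\le|\log(U^2D)|+\log(1+D)+\log(\pi^2/2).
$$
The right-hand side is square integrable and its law does not depend on $n$. ∎

### 2.2. Random variation via a stopped martingale

**Theorem 3.** *As $n\to\infty$,*
$$
\mathbb E[\sigma(n)]=\tfrac23\log n+O(1),\qquad 
\operatorname{Var}[\sigma(n)]=\tfrac{56}{27}\log n+O\big(\sqrt{\log n}\big).
$$
*The same holds if, as in [K], the process is started from $X_0=0$ with $\Theta_0$ of density $\cos\theta$ on $(0,\frac\pi2)$.*

*Proof.* The increasing process $\xi_t=\log(\pi/\Theta_t)$ makes jumps $-\log R$ at rate $\frac12$. Taylor expansion gives $f_\theta(\rho)=2(1-\rho)+O(\theta^2)$, uniformly in $\rho\in(0,1)$ and $\theta\in(0,\pi]$. The first two moments of the jump intensity of $\xi$ are therefore
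$$
b_t=\int_0^1(-\log\rho)(1-\rho)\,d\rho+O(\Theta_t^2)=\tfrac34+O(\Theta_t^2),
$$
$$
c_t=\int_0^1(\log\rho)^2(1-\rho)\,d\rho+O(\Theta_t^2)=\tfrac74+O(\Theta_t^2).
$$
Compensation of jumps produces a martingale $M$ such that, for all $t$,
$$
\xi_t=\tfrac34t+M_t+O(A),\qquad \langle M\rangle_t=\tfrac74t+O(A). \tag{3}
$$

Let $n\ge1$ and write $\sigma=\sigma(n)$. By (2), $\|\xi_\sigma-\frac12\log n\|_2=O(1)$. Optional stopping in (3) at $\sigma\wedge t$ gives $\frac34\mathbb E[\sigma\wedge t]\le\mathbb E[\xi_\sigma]+O(1)$, so $\mathbb E[\sigma]<\infty$. Hence $M$ stopped at $\sigma$ is bounded in $L^2$, and
$$
\mathbb E[M_\sigma]=0,\qquad \mathbb E[M_\sigma^2]=\tfrac74\,\mathbb E[\sigma]+O(1).
$$
Evaluating (3) at $\sigma$, and using $A\in L^2$, we obtain
$$
\sigma=\tfrac23\log n-\tfrac43M_\sigma+Z_n,\qquad \|Z_n\|_2=O(1). \tag{4}
$$
Taking expectations gives the mean. Then $\mathbb E[M_\sigma^2]=\frac76\log n+O(1)$, and the Cauchy–Schwarz inequality gives
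$$
\operatorname{Var}[\sigma]=\tfrac{16}9\,\mathbb E[M_\sigma^2]+O(\|M_\sigma\|_2+1)=\tfrac{56}{27}\log n+O\big(\sqrt{\log n}\big).
$$

Finally, (1) with $n=0$ shows that $\Theta_{\sigma(0)}$ has density $\cos\theta$. By the strong Markov property, the excess under the second initial condition has the law of $\sigma(n)-\sigma(0)$. Since $0\le\sigma(0)\le\sigma(1)\in L^2$, the term $\sigma(0)$ can be absorbed into $Z_n$. ∎

**The variance constant.** The comparison subordinator in [K] jumps at rate $\frac12$, and its jumps have mean $\frac32$ and variance $\frac54$. The bracket of the compensated subordinator is given there as $\frac12\cdot\frac54\,t=\frac58t$. However, the bracket of a compound Poisson process involves the *second moment* of the jumps, so it equals $\frac12(\frac54+\frac94)t=\frac74t$. The Laplace exponent stated in [K] confirms this:
$$
\Phi(q)=\frac{q(3+q)}{2(1+q)(2+q)},\qquad -\Phi''(0)=\tfrac74 .
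$$
With this replacement, the product $\frac{16}9\cdot\frac58\cdot\frac23=\frac{20}{27}$ in [K] becomes $\frac{16}9\cdot\frac74\cdot\frac23=\frac{56}{27}$.

There is also an outside check. By the proof of Lemma 1, $\sigma(n)/2$ is the measure of the set of lines swept out. Its analogue for the convex hull of Poisson points in a quadrant is a swept area. Groeneboom (2012) gives the mean and variance constants of that area as $\frac13$ and $\frac{14}{27}$, and doubling the variable turns these into $\frac23$ and $\frac{56}{27}$.

### 2.3. A lower bound for network geodesics

As in [K], we bound the excess by integrating a local cost over cross-sections. We measure progress by the distances to *both* endpoints, an instance of the classical calibration method. The local cost then becomes a quadratic form that can be minimized over all lines at once.

**Theorem 4.** *Let $L_n$ be the infimum of the lengths of all routes between two fixed points at distance $n$. Then*
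$$
\mathbb E[L_n]-n\ge\frac1\pi\log n-O(1).
$$

*Proof.* Take $p^-=\mathbf o$ and $p^+=(n,0)$. Parametrize a route by arc length $s$, and let $g_\pm(s)$ be its distance from $p^\pm$. Since $g_-$ goes from $0$ to $n$ and $g_+$ goes from $n$ to $0$, the length of the route exceeds $n$ by $\int w\,ds$, where
$$
w=\tfrac12(1-g_-')+\tfrac12(1+g_+')\ge0 .
$$
On the access segments $w=1$. On a line at distances $d_\pm$ from $p^\pm$ we have $(g_\pm')^2=1-d_\pm^2/g_\pm^2$, so $w\ge\frac14(d_-^2/g_-^2+d_+^2/g_+^2)$. Since $g_+\le n+g_-$, it follows that $w\ge W(g_-)$, where
$$
W(x)=\min\Big\{1,\ \inf_{\ell\in\Pi}\frac14\Big(\frac{d_-^2}{x^2}+\frac{d_+^2}{(n+x)^2}\Big)\Big\}.
$$
As $g_-'\le1$, the part of any route with $g_-<n/2$ contributes at least $\int_0^{n/2}W(x)\,dx$ to the excess. The disjoint part with $g_+<n/2$ obeys the mirror-image bound. Hence
$$
\mathbb E[L_n]-n\ge2\int_0^{n/2}\mathbb E[W(x)]\,dx. \tag{5}
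$$

Fix $256<x<n/2$ and $0<h\le x^{-1/2}$. The line $\ell(r,\theta)$, with $|\theta|<\pi/2$, has $d_-=|r|$ and $d_+=|r+n\sin\theta|$. In the coordinates $(r,\sin\theta)$, the lines on which the expression in the infimum is at most $h$ form an ellipse of area $4\pi hx(1+x/n)$. On this ellipse $|\sin\theta|\le(d_-+d_+)/n\le4\sqrt h$, so $\cos\theta\ge1-16x^{-1/2}$. Its $\mu$-measure is therefore at most $\lambda h$, where
$$
\lambda=\frac{2\pi x(1+x/n)}{1-16x^{-1/2}} .
$$
Thus $\mathbb P[W(x)>h]\ge e^{-\lambda h}$, and
$$
\mathbb E[W(x)]\ge\frac{1-e^{-\lambda/\sqrt x}}{\lambda}\ge\frac1{2\pi x}\Big(1-\frac{17}{\sqrt x}-\frac xn\Big).
$$
Substituting into (5) completes the proof. ∎

## 3. Flow at the center of the city

In [K] the finite cities are coupled to $\Pi_\infty$ by thinning, and the finite and limiting means are computed separately. If polar coordinates are used for both points and lines, one application of dominated convergence does all the work.

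**Theorem 5.** *There is a coupling under which $\mathbb E\,|T_n/n^3-T|\to0$. The limit $T$ has mean $2$ and is not almost surely constant. In particular, $\mathbb E[T_n]\sim2n^3$.*

*Proof.* Use the lines $\ell(\sqrt n\,b,\,a/\sqrt n)$, for $(a,b)\in\Xi$ with $|a|<\frac\pi2\sqrt n$, as the line process of the city of radius $n$. This process has exactly the law of $\Pi$.

Let $T_n^\pm$ and $T^\pm$ be the contributions of pairs in the upper and lower half-planes. Reflection through $\mathbf o$ exchanges the half-planes and replaces $b$ by $-b$, so it suffices to prove convergence for $T_n^+$.

Each unordered pair in the upper half-disc is, up to a null set, uniquely of the form
$$
nu\Big(-\cos\frac\alpha{\sqrt n},\ \sin\frac\alpha{\sqrt n}\Big),\qquad nv\Big(\cos\frac\beta{\sqrt n},\ \sin\frac\beta{\sqrt n}\Big),
$$
with $0<u,v<1$, $\alpha,\beta>0$ and $\omega:=\alpha+\beta<\pi\sqrt n$. Let $I_n$ be the indicator of $(*)$ for this pair, with $I_n=0$ if $\omega\ge\pi\sqrt n$. Let $I$ be the indicator of $(*)$ for the pair $(-u,u\alpha)$, $(v,v\beta)$ and the process $\Pi_\infty$. With $dm=\frac12uv\,du\,dv\,d\alpha\,d\beta$,
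$$
T_n^+/n^3=\int I_n\,dm,\qquad T^+=\int I\,dm .
$$

Put $s_n(t)=\sqrt n\sin(t/\sqrt n)$. For $\omega<\pi\sqrt n$, the lines separating $\mathbf o$ from both points of the first pair are the $\ell(\sqrt n\,b,a/\sqrt n)$ with $(a,b)$ in
$$
S_n=\big\{-\alpha<a<\beta,\quad 0<b<\min\big(u\,s_n(\alpha+a),\ v\,s_n(\beta-a)\big)\big\}.
$$
For the second pair, the separating lines $y=ax+b$ correspond to the triangle $S$ obtained by replacing $s_n(t)$ with $t$. Its area is $|S|=uv\omega^2/(2(u+v))$.

Fix $u,v,\alpha,\beta$. For large $n$, the variables $I_n$ and $I$ are the indicators that $\Xi$ misses $S_n$ and $S$, respectively. Since $S_n\uparrow S$, we have $\mathbb E|I_n-I|\to0$.

For domination, suppose $\omega<\pi\sqrt n$. We have $s_n(t)\ge t/4$ for $0\le t\le\frac34\pi\sqrt n$. Keeping only the middle half of the interval $(-\alpha,\beta)$ gives $|S_n|\ge\omega^2\min(u,v)/32$, and $|S|$ obeys the same bound. So, for every $n$,
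$$
\mathbb E|I_n-I|\le2\exp\big(-\omega^2\min(u,v)/64\big).
$$
The right-hand side has $m$-integral $32\iint\max(u,v)\,du\,dv<\infty$. Dominated convergence now gives $T_n^+/n^3\to T^+$ in $L^1$. Furthermore,
$$
\mathbb E[T]=2\int e^{-|S|/2}\,dm=\int_0^1\!\!\int_0^1 2(u+v)\,du\,dv=2 .
$$

Any two of the triangles, $S$ and $S'$, overlap in positive area just above $(0,0)$. Their indicators thus satisfy $\mathbb E[II']=e^{-|S\cup S'|/2}>\mathbb E[I]\,\mathbb E[I']$. Integrating gives $\mathbb E[(T^+)^2]>(\mathbb E[T^+])^2$, so $T^+$ is not constant. Finally, $T^+$ and $T^-$ depend on disjoint parts of $\Xi$ and are independent, so their sum is not constant either. ∎

## 4. Complements and conclusion

**The error in the variance.** In the proof of Theorem 3, the term $O(\sqrt{\log n})$ comes only from the covariance of $M_\sigma$ and $Z_n$ in (4). A bound on this covariance that is uniform in $n$ would reduce the error to $O(1)$. We have not pursued this.

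**The constant for network geodesics.** Theorem 4 and the upper bound of Aldous and Kendall (2008) place all limit points of $(\mathbb E[L_n]-n)/\log n$ in $[1/\pi,\,4/3]$. Our lower bound lets a route choose the best line at every radius, without paying to move between those lines. We do not know whether the ratio converges.

## References

Aldous, D. J. and Kendall, W. S. (2008). Short-length routes in low-cost networks via Poisson line patterns. *Adv. in Appl. Probab.* **40** 1–21.

Baccelli, F. and Tran, N. M. (2014). Zeros of random tropical polynomials, random polytopes and stick-breaking. arXiv:1403.7829.

Brémaud, P. (1981). *Point Processes and Queues: Martingale Dynamics.* Springer, New York.

Groeneboom, P. (1988). Limit theorems for convex hulls. *Probab. Theory Related Fields* **79** 327–368.

Groeneboom, P. (2012). Convex hulls of uniform samples from a convex polygon. *Adv. in Appl. Probab.* **44** 330–342. arXiv:1109.3118.

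Kendall, W. S. (2011). Geodesics and flows in a Poissonian city. *Ann. Appl. Probab.* **21** 801–842. arXiv:0910.5115.

Kendall, W. S. (2014). Return to the Poissonian city. *J. Appl. Probab.* **51A** 297–309. arXiv:1309.7645.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press, Cambridge.
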